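\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\AO}{\mathbf{ord}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Spectrahedral approximation order]{Approximation order of
spectrahedra, spectratopes, and spectrahedral functions for smooth convex
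bodies and functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well smooth convex bodies and functions can be approximated by
linear matrix inequalities of given size without auxiliary variables. For $d\ge2$
and $s>\max\{2,d/2\}$, every strongly convex $C^s$ function of $d$ variables is
within $m^{-2s/d}(\log m)^C$ of the largest eigenvalue of an affine $m\times m$
pencil, and the exponent $2s/d$ is optimal. The same holds for the approximation
of positively curved $C^s$ bodies in $\R^{d+1}$ by spectrahedra and by
spectratopes. For block diagonal pencils with blocks of size $m^t$, $0<t\le1$,
the optimal exponent is $(1+t)s/d$. As a consequence we also find the optimal
exponent for the approximation of arbitrary $C^s$ functions by one eigenvalue of
an affine pencil.
\end{abstract}

\keywords{Spectrahedra, joint numerical range, convex bodies, approximation
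order, Schur complement, discrete Sobolev inequality}
\subjclass[2020]{52A27; 41A25; 41A46; 90C22; 15A22}
\maketitle

\section{Introduction and statement of main results}

Every convex body in $\R^{d+1}$ lies within distance $O(m^{-2/d})$ of a polytope
with $m$ facets, and of one with $m$ vertices \cite{Dud74,BI75}. For smooth bodies
of positive curvature this rate is exact, however smooth the boundary may be
\cite{Gru93}. Much less is known when the $m$ linear inequalities are replaced by
a linear matrix inequality of size $m$. Such approximants were introduced into
convex regression by Soh and Chandrasekaran \cite{SC21} and by O'Reilly and
Chandrasekaran \cite{OC23}. For Lipschitz convex functions, for general convex
bodies, and for matrices with diagonal blocks of size $k=O(m^t)$, it is shown in
\cite{OC23} that the worst-case error lies between $m^{-2(1+t)/d-\eps}$ and
$m^{-2/d}$. The lower bound comes from counting the roughly $mk$ matrix entries,
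and the upper bound is the polyhedral one. The rate for general $k$ is posed as an
open question in \cite[Section~5]{OC23}.

This paper answers the corresponding question for smooth, strongly convex
functions and for smooth, positively curved bodies. We show that for these classes
the exponent predicted by counting entries is attained. In particular, a full
pencil of size $m$ is, up to logarithms, as effective as a space of splines of
dimension $m^2$. To our knowledge, no upper bound better than the polyhedral
$m^{-2/d}$ has appeared in the literature for these classes.

The upper bound rests on a step which divides the degree of a matrix trigonometric
polynomial by $K$, multiplies its size by only $K^{d/2}$, and keeps control of the
smallest eigenvalue. Several known ideas enter this step. Writing every frequency
as a difference of elements of two small sets is the baby-step giant-step device
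(cf.\ \cite{PS73}). Producing a prescribed operator on the kernel of a large
penalty term is the principle of perturbation gadgets \cite{KKR06}. Iterating
Schur complements over energy scales goes back to Bach, Fr\"ohlich and Sigal
\cite{BFS98}, and the separate treatment of low and high frequencies is as in the
Nash--Moser method \cite{Mos61}. The lower bound follows the counting method of
Warren \cite{War68}, which was applied to pencils in \cite{OC23}.

\subsection{Smooth convex functions and bodies}

Throughout, $d\ge2$ and $s>2$. With $l\coloneqq\lceil s\rceil-1$, the space $C^s$
consists of the functions with bounded derivatives up to order $l$ whose
derivatives of order $l$ are H\"older continuous with exponent $s-l\in(0,1]$. Let
$\Q\coloneqq[0,1]^d$. For fixed $\mu,L>0$ we set
\[
\mathcal F^s\coloneqq\{f:\Q\to\R:\|f\|_{C^s(\Q)}\le L,\ \nabla^2f\succeq\mu I\}.
\]
Similarly, $\mathcal K^s$ denotes the set of convex bodies
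$\Omega\subset\R^{d+1}$ whose support function satisfies
$\|h_\Omega\|_{C^s(\mathbb S^d)}\le L$ and whose principal radii of curvature are
at least $\mu$. To exclude degenerate classes, we assume that $L$ exceeds the
$C^s$ norms of $\mu|x|^2$ on $\Q$ and of the constant $2\mu$ on $\mathbb S^d$.

\subsection{The notion of spectrahedral approximation order}

A family $(A_i)$ of real symmetric matrices is \emph{of type $(m,k)$} if its
members have a common size at most $m$ and are simultaneously block diagonal with
blocks of size at most $k$. Such a family defines a \emph{spectrahedral function},
a \emph{spectrahedron}, and a \emph{spectratope} by
\begin{gather*}
x\mapsto\lmax\Big(A_0+\sum_{i=1}^dx_iA_i\Big),\qquad
\Big\{x\in\R^{d+1}:A_0+\sum_{i=1}^{d+1}x_iA_i\succeq0\Big\},\\
\big\{(\operatorname{tr}A_iX)_{i=1}^{d+1}:X\succeq0,\ \operatorname{tr}X=1\big\},
\end{gather*}
respectively. The spectratope is the convex hull of the joint numerical range, and
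its support function is $\lmax(\sum_iu_iA_i)$. For $k=1$ we recover max-affine
functions, polyhedra with $m$ facets, and polytopes with $m$ vertices.

We let
\[
e^F_{m,k}\coloneqq\sup_{f\in\mathcal F^s}\inf_g\,\sup_{\Q}|f-g|,
\]
where $g$ runs over the spectrahedral functions of type $(m,k)$. In the same way,
$e^S_{m,k}$ and $e^T_{m,k}$ are the worst-case errors over $\mathcal K^s$, in the
Hausdorff metric, for spectrahedra and for spectratopes of type $(m,k)$. For
$\star\in\{F,S,T\}$ and $0<t\le1$ the \emph{upper} and \emph{lower approximation
orders} are
\[
\overline{\AO}_\star(t)\coloneqq\limsup_{m\to\infty}
\frac{\log e^\star_{m,\lfloor m^t\rfloor}}{\log m},\qquad
\underline{\AO}_\star(t)\coloneqq\liminf_{m\to\infty}
\frac{\log e^\star_{m,\lfloor m^t\rfloor}}{\log m}.
\]
Their common value, when they agree, is $\AO_\star(t)$. Unrestricted pencils
correspond to $t=1$.

\subsection{Main results}

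We write $a\ll b$ for $a\le Cb$ with a constant $C$ that depends only on the fixed
parameters. The upper bound requires
\begin{equation}
(1+t)s>2+(d-2)t.\tag{$\spadesuit$}\label{eq:standing}
\end{equation}
This is automatic for $d\le4$. In any dimension it holds for all $t\in(0,1]$ as
soon as $s>d/2$.

\begin{thm}[Approximation order]\label{thm:main}
Let $0<t\le1$ and assume \eqref{eq:standing}. There is $C>0$ such that for
$\star\in\{F,S,T\}$ and $m\ge3$,
\[
(m^{1+t}\log m)^{-s/d}\ll e^\star_{m,\lfloor m^t\rfloor}
\ll m^{-(1+t)s/d}(\log m)^C.
\]
Hence $\AO_\star(t)=-(1+t)s/d$. In particular, $\AO_\star(1)=-2s/d$ for all
$s>\max\{2,d/2\}$.
\end{thm}

\begin{rem}\label{rem:main}
We comment on the scope of the theorem.
\begin{enumerate}
\item For bodies in $\R^3$, $\R^4$ and $\R^5$ it covers all $s>2$ and all
$t\in(0,1]$. For example, a positively curved $C^s$ body in $\R^3$ is approximated
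within $\eps$ by a spectrahedron of size $\eps^{-1/s}$, up to logarithms, whereas
a polytope needs about $\eps^{-1}$ facets.
\item Large blocks are necessary. By Proposition \ref{prop:lower}, blocks of
bounded size cannot give a worst-case error below a multiple of
$(m\log m)^{-s/d}$.
\item The assumption $d\ge2$ is necessary, see Remark \ref{rem:d1}.
\item We do not determine the power of the logarithm. The non-smooth classes for
which the question in \cite{OC23} was originally stated are not treated here.
\end{enumerate}
\end{rem}

\subsection*{Low smoothness in high dimension}

If \eqref{eq:standing} fails, then $d\ge5$, $s\le d/2$ and
$t\ge t_*\coloneqq(s-2)/(d-2-s)$. In this range we do not know the exact order.
Theorem \ref{thm:main} for exponents below $t_*$, monotonicity in $k$, and
Proposition \ref{prop:lower} give
\[
-(1+t)s/d\le\underline{\AO}_\star(t)\le\overline{\AO}_\star(t)\le-(1+t_*)s/d.
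\]

\subsection*{Functions without convexity}

Intermediate eigenvalues of affine pencils are used as models in machine learning,
where they are known to be universal approximators \cite{CJ+24,Sht26}. Our result
gives their approximation order. Let $e_m$ be the worst-case uniform error on $\Q$
over all $f$ with $\|f\|_{C^s(\Q)}\le L$, when the approximants are the functions
$\lambda_j(A_0+\sum_ix_iA_i)$. Here the $A_i$ are real symmetric of size at most
$m$, $\lambda_j$ is the $j$th largest eigenvalue, and $j$ is arbitrary but
independent of $x$.

\begin{cor}[One eigenvalue of a pencil]\label{cor:eig}
For $s>\max\{2,d/2\}$ and $m\ge3$,
\[
(m^2\log m)^{-s/d}\ll e_m\ll m^{-2s/d}(\log m)^C.
\]
\end{cor}

\subsection{Outline}

Section \ref{sec:prelim} collects facts on Schur complements and on a family of
Banach algebras of matrix functions on the torus. The upper bounds are proved in
Section \ref{sec:upper}. There we first construct the degree reduction step
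(Proposition \ref{prop:step}), then iterate it (Proposition \ref{prop:torus}), and
finally pass from the torus to affine pencils (Proposition \ref{prop:local}). The
lower bounds are proved in Section \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Let $s_d\coloneqq\max\{2,d/2\}$. We fix an auxiliary exponent $p\ge s$ with
$p>s_d$ and put
\[
\kappa\coloneqq(p-s_d)/30,\qquad r\coloneqq\lceil2p/\kappa\rceil.
\]
Constants may depend on $p$, but \emph{never on the size of a matrix}. Matrices
carry the operator norm, and $\|F\|_\infty\coloneqq\sup_x\|F(x)\|$. The torus
$\TT=\R/2\pi\Z$ carries normalised measure. For $\alpha\in\Z^d$ we write
$|\alpha|\coloneqq\max_j|\alpha_j|$, and the degree of a trigonometric polynomial
refers to this norm.
\end{notation}

We work with complex Hermitian matrices. This costs only a factor $2$ in size,
because $A'+iA''$ has the same spectrum as the real symmetric matrix
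$\left(\begin{smallmatrix}A'&-A''\\A''&A'\end{smallmatrix}\right)$.

An invertible linear map $S$ from $\CC^n\oplus\CC^{n'}$ onto a Hilbert space is
called \emph{admissible} if $\|S(a,b)\|\ge|a|$ for all $(a,b)$. Blocks of matrices
on $\CC^n\oplus\CC^{n'}$ are indexed by $0$ and $1$, and $J\coloneqq\diag(0,I)$.

\begin{lem}\label{lem:schur}
Let $H$ be Hermitian and $S$ admissible, and suppose that $H'\coloneqq S^*HS$ has
$H'_{11}\succ0$. Then $\lmin(H)$ lies in the closed interval between $0$ and the
smallest eigenvalue $\lambda$ of the Schur complement
$H'_{00}-H'_{01}(H'_{11})^{-1}H'_{10}$.
\end{lem}

\begin{proof}
The quadratic form of the Schur complement at $a$ is the minimum over $b$ of
$\langle\psi,H\psi\rangle$, where $\psi=S(a,b)$. Hence
$\langle\psi,H\psi\rangle\ge\lambda|a|^2\ge\min\{\lambda,0\}\|\psi\|^2$ for all
$\psi$. Moreover, some $\psi$ with $|a|=1$ satisfies
$\langle\psi,H\psi\rangle=\lambda\le\max\{\lambda,0\}\|\psi\|^2$.
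\end{proof}

For $\|Y\|<1$ the Schur complement of $J+Y$ is
\[
\Phi(Y)\coloneqq Y_{00}-Y_{01}(I+Y_{11})^{-1}Y_{10}.
\]
For $B\in\N$, $0<\eps\le1$ and a matrix function $F$ on $\TT^d$ we define
\[
\|F\|_{B,\eps}\coloneqq\inf\Big\{\sum_{\nu\ge0}(1+\nu)^p\eps^{-\min\{\nu,r\}}
\|F^{(\nu)}\|_\infty:F=\sum_{\nu\ge0}F^{(\nu)},\ \deg F^{(\nu)}\le\nu B\Big\}.
\]
These norms are mutually equivalent, with constants depending on $B$ and $\eps$,
and continuity below refers to their common topology. They are complete, being
quotients of $\ell^1$-sums. They are submultiplicative because the weights are.
They are also invariant under taking adjoints and do not increase on passing to a
block. Moreover $\|F\|_\infty\le\|F\|_{B,1}\le\|F\|_{B,\eps}$, and
\begin{equation}\label{eq:poly}
\|F\|_{B,\eps}\le(1+\nu)^p\eps^{-\nu}\|F\|_\infty\qquad\text{if }\deg F\le\nu B.
\end{equation}
In each of these norms, the Neumann series gives for $\|Y\|,\|Y'\|\le1/2$
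\begin{equation}\label{eq:Phi}
\|\Phi(Y)-Y_{00}\|\le2\|Y\|^2,\qquad\|\Phi(Y)-\Phi(Y')\|\le4\|Y-Y'\|.
\end{equation}

The \emph{components of $F$ at scale $B$} are the Fej\'er means of
$e^{-iB\alpha\cdot x}F$, that is,
\[
F_\alpha(x)\coloneqq\sum_{\gamma\in\Z^d}\prod_{j=1}^d
\Big(1-\frac{|\gamma_j|}B\Big)_+\widehat F(B\alpha+\gamma)e^{i\gamma\cdot x},
\qquad\alpha\in\Z^d.
\]
They have degree less than $B$ and satisfy $\|F_\alpha\|_\infty\le\|F\|_\infty$.
If $\deg F\le\nu B$, then $F_\alpha=0$ for $|\alpha|>\nu$ and
$F=\sum_\alpha e^{iB\alpha\cdot x}F_\alpha$. Therefore the Fourier multiplier
\[
\Pi^l_BF\coloneqq\sum_{|\alpha|\le l}e^{iB\alpha\cdot x}F_\alpha
\]
fixes the polynomials of degree at most $lB$, takes values of degree at most
$(l+1)B$, and has norm at most $(2l+1)^d$ with respect to $\|\cdot\|_\infty$. It
maps Hermitian functions to Hermitian functions.

\begin{lem}\label{lem:fourier}
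Let $B,K\in\N$ and $0<\eps\le1$.
\begin{enumerate}
\item $\|F_\alpha\|_\infty\le\eps^{|\alpha|}\|F\|_{B,\eps}$ for $|\alpha|\le r$,
and $\|F-\Pi^r_BF\|_{B,1}\ll\eps^r\|F\|_{B,\eps}$.
\item $\|F-\Pi^1_{KB}F\|_{KB,1}\ll K^{-p}\|F\|_{B,1}$.
\item If $F$ is Hermitian of degree at most $KB$, then
$F^\sharp(x,y)\coloneqq\sum_\alpha e^{i\alpha\cdot y}F_\alpha(x)$ is Hermitian, of
degree at most $B$ in $x$ and at most $K$ in $y$, and
\[
F^\sharp(x,Bx)=F(x),\qquad\|F^\sharp\|_\infty\le\|F\|_\infty.
\]
\item $\|F\|_{1,1}\ll\|F\|_{C^{p+1}}$, and for integers $N\ge2$,
\[
\|F-\Pi^1_NF\|_\infty\ll N^{-s}\|F\|_{C^s},\qquad
\|\Pi^1_NF\|_{1,1}\ll N^{p-s}(\log N)\|F\|_{C^s}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{ad (1):} In a decomposition $F=\sum F^{(\nu)}$, only the terms with
$\nu\ge|\alpha|$ contribute to $F_\alpha$. Only those with $\nu>r$ contribute to
$F-\Pi^r_BF$, and a multiplier does not increase degrees.

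\emph{ad (2):} Only the terms with $\nu>K$ contribute. They have degree at most
$\lceil\nu/K\rceil KB$, and $1+\lceil\nu/K\rceil\le3\nu/K$.

\emph{ad (3):} Let $\mathsf F_B\ge0$ be the Fej\'er kernel on $\TT^d$. Testing on
exponentials shows that
$F^\sharp(x,y)=B^{-d}\sum_{z:Bz=y}\mathsf F_B(x-z)F(z)$. Since $1^\sharp=1$, this
is a convex combination of values of $F$.

\emph{ad (4):} The operator $\Pi^1_N$ is the de la Vall\'ee Poussin mean. So the
bound on $F-\Pi_N^1F$ is Jackson's theorem \cite[Chapter~7]{DL93}, applied in each
variable to $\langle a,Fb\rangle$ for unit vectors $a,b$. It holds equally with
$p+1$ in place of $s$. The other two bounds follow by telescoping over the means
$\Pi^1_{2^j}F$.
\end{proof}

\section{Discrete Sobolev inequalities and upper bounds}\label{sec:upper}

We begin with a well connected set $\mathcal V\subset\Z^d$ of about $K^{d/2}$
points whose differences cover $[-K,K]^d\cap\Z^d$. Let $K=q^2$ with an integer
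$q\ge2$, let $d'\coloneqq\lfloor d/2\rfloor$, and let
$\mathcal I\coloneqq[-2K,2K]\cap\Z$. For even $d$ we set
\[
\mathcal R\coloneqq\mathcal I^{d'},\quad\pi_1a\coloneqq(a,0),\quad
\pi_2a\coloneqq(0,a),\quad\mathcal V\coloneqq\pi_1\mathcal R\cup\pi_2\mathcal R.
\]
For odd $d$ we set
$\mathcal R\coloneqq\mathcal I^{d'}\times([-2q,2q]\cap\Z)$ and
\begin{gather*}
\pi_1(a,l)\coloneqq(a,0,l),\qquad\pi_2(a,l)\coloneqq(0,a,ql),\\
\mathcal V\coloneqq\pi_1\mathcal R\cup
\{(0,a,l):a\in\mathcal I^{d'},\ l\in\mathcal I,\ q\mid l\text{ or }q\mid a_1\}.
\end{gather*}
In both cases $\mathcal V$ contains $0$ and both sets $\pi_i\mathcal R$. It is
connected as a subgraph of $\Z^d$, and $\card\mathcal V\ll K^{d/2}$.

With $h(x)\coloneqq\min\{1,(2-|x|)_+\}$, let $\zeta$ be the function
$\prod_jh(a_j/K)$ on $\mathcal R$, multiplied by $h(l/q)$ if $d$ is odd. For a
function $g$ on $\mathcal R$ we write
$\widehat g(\xi)\coloneqq\sum_{v\in\mathcal R}g(v)e^{-iv\cdot\xi}$, where
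$\xi\in\TT^{d-d'}$. Then $\widehat\zeta$ is a product of de la Vall\'ee Poussin
kernels, so it is real and even, and $\|\widehat\zeta\|_{L^1}\ll1$. For
$\psi:\mathcal V\to\CC^n$ and $i=1,2$ we put
\[
\psi_i\coloneqq\big(\zeta\cdot(\psi\circ\pi_i)\big)^{\wedge},\qquad
\mathcal D(\psi)\coloneqq\sum_{\{v,w\}\text{ edge of }\mathcal V}
|\psi(v)-\psi(w)|^2.
\]

\begin{lem}[Sobolev inequality on $\mathcal V$]\label{lem:sobolev}
For all $\psi:\mathcal V\to\CC^n$,
\[
\|\psi_1\|_{L^1}^2+\|\psi_2\|_{L^1}^2+K^{-d/2}\sum_{v\in\mathcal V}|\psi(v)|^2
\ll|\psi(0)|^2+K^{s_d-d/2}(\log K)\,\mathcal D(\psi).
\]
\end{lem}

\begin{proof}
On $\mathcal R$ let $\nabla'$ denote the differences in the first $d'$ variables
and $\nabla''$ the difference in the last variable, and split $\xi=(\xi',\xi'')$
accordingly. For even $d$ the doubly primed terms are absent. For
$g:\mathcal R\to\CC^n$ with mean $\bar g$ put $g_0\coloneqq g-\bar g$ and
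\[
\mathcal D_{\mathcal R}(g)\coloneqq\sum|\nabla'g|^2+K^{-1}\sum|\nabla''g|^2,\qquad
w(\xi)\coloneqq K^{-2}+|\xi'|^2+K^{-1}|\xi''|^2,
\]
where $\xi\in[-\pi,\pi]^{d-d'}$. The Poincar\'e inequality on a box gives
$\sum|g_0|^2\ll K^2\mathcal D_{\mathcal R}(g)$. The cut-off $\zeta$ vanishes on the
boundary of $\mathcal R$, and
$|\nabla'\zeta|^2+K^{-1}|\nabla''\zeta|^2\ll K^{-2}$. By Parseval's identity,
\[
\int w\,|\widehat{\zeta g_0}|^2\ll K^{-2}\sum|g_0|^2+\mathcal D_{\mathcal R}(g)
\ll\mathcal D_{\mathcal R}(g).
\]
The integral of $1/w$ is $\ll K$ for $d=2$, $\ll K^{1/2}\log K$ for $d=3$, and
$\ll\log K$ for $d\ge4$. So the Cauchy--Schwarz inequality yields
\[
\|\widehat{\zeta g_0}\|_{L^1}^2\ll K^{s_d-d/2}(\log K)\,\mathcal D_{\mathcal R}(g).
\]
Since $\zeta(0)=1$, we have $|\bar g|\le|g(0)|+\|\widehat{\zeta g_0}\|_{L^1}$. Using
the Poincar\'e inequality once more, we arrive at
\begin{equation}\label{eq:box}
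\|\widehat{\zeta g}\|_{L^1}^2+K^{-d/2}\sum|g|^2
\ll|g(0)|^2+K^{s_d-d/2}(\log K)\,\mathcal D_{\mathcal R}(g).
\end{equation}
We apply this to $g=\psi\circ\pi_i$. If $d$ is even or $i=1$, then
$\mathcal D_{\mathcal R}(g)\le\mathcal D(\psi)$. This settles the even case.

Let $d$ be odd and $i=2$, and let $\tilde a$ arise from $a$ by rounding $a_1$ down
to a multiple of $q$. The path
\[
(0,a,ql)\to(0,\tilde a,ql)\to(0,\tilde a,ql+q)\to(0,a,ql+q)
\]
lies in $\mathcal V$ and has at most $3q$ edges. Each edge belongs to at most $2q$
of these paths. Hence $\sum|\nabla''g|^2\le6K\mathcal D(\psi)$, and therefore
$\mathcal D_{\mathcal R}(g)\le7\mathcal D(\psi)$.

It remains to account for the vertices $(0,a,ql+j)$ with $q\mid a_1$ and $0<j<q$.
We join such a vertex, through $(0,a,ql)$, to one of the points
$(0,a\pm je_1,ql)$ that lies in $\pi_2\mathcal R$. These paths have at most $2q$
edges, each edge is used at most $2q$ times, and each end point is used at most
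twice. So these vertices contribute
$\ll\sum|\psi\circ\pi_2|^2+K\mathcal D(\psi)$ to $\sum_{\mathcal V}|\psi|^2$, and
\eqref{eq:box} completes the proof.
\end{proof}

The next lemma stores an arbitrary polynomial of degree $K$ in a constant matrix,
from which it is read off on the kernel of a polynomial of degree one.

\begin{lem}[Encoding]\label{lem:encode}
Let $K\ge4$ be a square, $n\in\N$, and $0<\tau\le K^{-s_d}/\log K$. There are
\begin{itemize}
\item a Hilbert space $X$ of dimension $\ll K^{d/2}n$,
\item a Hermitian polynomial $\Delta(y)$ on $X$ of degree at most $1$,
\item a polynomial $S(y):\CC^n\oplus\CC^{n'}\to X$ of degree at most $2K$ with
admissible values, and
\item a real-linear map $T$ from Hermitian $n\times n$ polynomials of degree at
most $K$ to Hermitian operators on $X$,
\end{itemize}
such that $\|\Delta\|_\infty\ll1$, $\|S\|_\infty\ll1$, $S^*\Delta S=\tau J$, and
\[
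(S^*T(P)S)_{00}=P,\qquad\|S^*T(P)S\|_\infty\ll\|P\|_\infty,\qquad
\tau\|T(P)\|\le\|P\|_\infty.
\]
\end{lem}

\begin{proof}
Let $X$ be the space of all $\psi:\mathcal V\to\CC^n$, with
\[
\|\psi\|^2\coloneqq|\psi(0)|^2+K^{-d/2}\sum_{v\in\mathcal V}|\psi(v)|^2.
\]
The operators $(U(y)\psi)(v)\coloneqq e^{iv\cdot y}\psi(v)$ are unitary. Define
$\Delta$ by
$\langle\psi,\Delta(y)\psi\rangle\coloneqq K^{-d/2}\mathcal D(U(y)^*\psi)$. It has
degree at most $1$ and norm at most $4d$.

As $\mathcal V$ is connected, there is a linear bijection $S'$ from some
$\CC^{n'}$ onto $\{\psi:\psi(0)=0\}$ with $K^{-d/2}\mathcal D(S'b)=\tau|b|^2$.
Regarding $a\in\CC^n$ as a constant function, we put
\[
S(y)(a,b)\coloneqq U(y)(a+S'b).
\]
This map is admissible, has degree at most $2K$, and satisfies
$S^*\Delta S=\tau J$. The operator $U(y)$ acts on $\psi_i$ as translation by
$\pi_i^{\mathsf T}y$. So Lemma \ref{lem:sobolev} and the bound on $\tau$ give
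\begin{equation}\label{eq:Sbound}
\|\psi\|^2+\|\psi_1\|_{L^1}^2+\|\psi_2\|_{L^1}^2\ll|a|^2+|b|^2
\qquad\text{for }\psi=S(y)(a,b).
\end{equation}
In particular $\|S\|_\infty\ll1$.

Next we write $P(y)=\widetilde P(\pi_1^{\mathsf T}y,\pi_2^{\mathsf T}y)$, where
$\widetilde P(\xi,\eta)$ depends linearly on $P$, has
$\|\widetilde P\|_\infty\le\|P\|_\infty$, and has its frequencies in $\xi$ and in
$\eta$ within $\{\zeta=1\}$. For even $d$ take $\widetilde P=P$. For odd $d$ apply
Lemma \ref{lem:fourier}\,(3) to the last variable alone, at scale $q$. Let $T(P)$
be the Hermitian part of the operator with sesquilinear form
\[
(\psi,\psi')\mapsto\iint\big\langle\psi_1(\xi),
\widetilde P(\xi,\eta)\psi'_2(\eta)\big\rangle\,d\xi\,d\eta.
\]
This form is bounded by $\|P\|_\infty\|\psi_1\|_{L^1}\|\psi'_2\|_{L^1}$. Together
with \eqref{eq:Sbound}, this gives the bound on $S^*T(P)S$. Together with
$\|\psi_i\|_{L^1}^2\le\|\psi_i\|_{L^2}^2\le K^{d/2}\|\psi\|^2$, it gives the bound
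on $T(P)$. Finally, $\psi=S(y)(a,0)$ has
$\psi_i=\widehat\zeta(\,\cdot-\pi_i^{\mathsf T}y)\,a$, and convolution with
$\widehat\zeta$ in either variable reproduces $\widetilde P$. Hence
$\langle\psi,T(P)\psi\rangle=\langle a,P(y)a\rangle$.
\end{proof}

A Schur complement produces nonlinear terms whose degree is too high to be
cancelled by means of Lemma \ref{lem:encode}. The following lemma reaches $r$
times further in frequency at bounded cost in size, provided that the terms in
question decay geometrically.

\begin{lem}[Correction]\label{lem:correct}
Let $B,n\in\N$, $0<\eps\le1$, and $\tilde n\coloneqq(2r+1)^dn$. There are
\begin{itemize}
\item a Hermitian $\tilde n\times\tilde n$ polynomial $D$ of degree at most $B$,
\item a polynomial $R:\CC^n\oplus\CC^{\tilde n-n}\to\CC^{\tilde n}$ with
admissible values, and
\item a real-linear map $\Theta$ from Hermitian $n\times n$ functions to Hermitian
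$\tilde n\times\tilde n$ polynomials of degree at most $B$,
\end{itemize}
such that $\|D\|_\infty\ll1$, $\|R\|_{B,\eps}\ll1$, $R^*DR=J$, and
\[
(R^*\Theta(F)R)_{00}=\Pi^r_BF,\qquad\|\Theta(F)\|_\infty\ll\|F\|_{B,\eps}.
\]
\end{lem}

\begin{proof}
We identify $\CC^{\tilde n}$ with the functions
$\psi:\{\alpha\in\Z^d:|\alpha|\le r\}\to\CC^n$, the block $0$ being the value at
$\alpha=0$. With $\sgn$ taken coordinatewise, put $(\mathcal N\psi)(0)\coloneqq0$
and
\[
(\mathcal N(x)\psi)(\alpha)\coloneqq
\eps\,e^{iB\sgn(\alpha)\cdot x}\,\psi(\alpha-\sgn\alpha),\qquad\alpha\ne0.
\]
Since $|\alpha-\sgn\alpha|=|\alpha|-1$, we have $\mathcal N^{r+1}=0$. By
\eqref{eq:poly}, $\|\mathcal N\|_{B,\eps}\ll1$. Let
\[
R\coloneqq(I-\mathcal N)^{-1}=\sum_{j=0}^r\mathcal N^j,\qquad
D\coloneqq(I-\mathcal N)^*J(I-\mathcal N).
\]
Then $\|R\|_{B,\eps}\ll1$ and $R^*DR=J$. The values of $R$ are admissible because
$(R\psi)(0)=\psi(0)$. Each block row of $\mathcal N$ has at most one non-zero
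block, so $\mathcal N^*J\mathcal N$ is constant and $\deg D\le B$. Furthermore
\[
R(x)(a,0)=\big(\eps^{|\alpha|}e^{iB\alpha\cdot x}a\big)_{|\alpha|\le r}.
\]
Let $\Theta(F)$ be the Hermitian part of the matrix whose block $(0,\alpha)$ is
$\eps^{-|\alpha|}F_\alpha$ and whose other block rows vanish. The last formula
gives $(R^*\Theta(F)R)_{00}=\Pi^r_BF$, and the norm bound is
Lemma \ref{lem:fourier}\,(1).
\end{proof}

Let $\mathcal P(n,B)$ be the set of Hermitian $n\times n$ polynomials $P$ with
$\deg P\le B$ and $\|P\|_\infty\le1$. Let $\mathcal E(n,B,a)$ be the set of
Hermitian $n\times n$ functions $E$ with $\|E\|_{B,1}\le a$. We think of $P$ as a
term that we may choose and of $E$ as an error. The next proposition turns freedom
of choice at degree $B$ into freedom of choice at degree $KB$.

\begin{prop}[Degree reduction]\label{prop:step}
There are constants $M_*,C_1\ge4$ with the following property. Let $M\ge M_*$, let
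$K\in[4,M]$ be a square, and let $B,n\in\N$. Then there are
$n^+\le C_1K^{d/2}n$, a closed ball $\mathcal Z$ in a finite-dimensional normed
space, and, with $\mathcal E\coloneqq\mathcal E(n^+,B,M^{-p})$, continuous maps
\begin{gather*}
\mathsf P:\mathcal Z\to\mathcal P(n^+,B),\qquad
\mathsf Z:\mathcal P(n,KB)\times\mathcal Z\times\mathcal E\to\mathcal Z,\\
\mathsf E:\mathcal Z\times\mathcal E\to\mathcal E(n,KB,C_1M^{-9\kappa}K^{-p}),
\end{gather*}
such that $\mathsf Z(Q,Z,E)=Z$ implies, pointwise on $\TT^d$,
\[
|\lmin(\mathsf P(Z)+E)|\le M^{9\kappa-p}\,|\lmin(Q+\mathsf E(Z,E))|.
\]
\end{prop}

\begin{proof}
Put
\[
B'\coloneqq KB,\qquad\eps\coloneqq M^{-\kappa},\qquad
\tau\coloneqq M^{-s_d-\kappa},\qquad\theta\coloneqq\eps^{14}.
\]
The definitions of $\kappa$ and $r$ give
\begin{equation}\label{eq:param}
\eps\tau\theta^2=M^{-p},\qquad\eps^6\tau\theta=M^{9\kappa-p},\qquad
\eps^r\le M^{-2p}\le\theta K^{-p}.
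\end{equation}
We take $M_*$ so large that $\tau\le K^{-s_d}/\log K$ and that $\eps$ is small
compared with the reciprocals of the implied constants below. None of these
constants depends on $M$, $K$, $B$ or $n$.

\emph{Step 1: two Schur complements.} Take $D,R,\Theta$ from
Lemma \ref{lem:correct} for the data $B',n,\eps$. Take $X,\Delta,S,T$ from
Lemma \ref{lem:encode} for the data $K,\tilde n,\tau$, and identify $X$
isometrically with $\CC^{n^+}$. In this proof $\Delta$ and $S$ are evaluated at
$y=Bx$, so that $\deg\Delta\le B$ and $\deg S\le2B'$.

Let $\mathcal Z\coloneqq\eps^3\mathcal P(\tilde n,B')$. For $Z\in\mathcal Z$ we use
Lemma \ref{lem:fourier}\,(3) at scale $B$ to define
\[
T_Z(x)\coloneqq T\big((D+Z)^\sharp(x,\cdot\,)\big),\qquad
\mathsf P(Z)\coloneqq\eps(\Delta+\tau\theta T_Z).
\]
Then $\deg T_Z\le B$ and
\[
(S^*T_ZS)_{00}=D+Z,\qquad\|S^*T_ZS\|_\infty\ll1,\qquad\tau\|T_Z\|_\infty\ll1.
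\]
In particular $\|\mathsf P(Z)\|_\infty\ll\eps$, so
$\mathsf P(Z)\in\mathcal P(n^+,B)$. For $E\in\mathcal E$ set
\begin{equation}\label{eq:YGPsi}
\begin{gathered}
Y\coloneqq\theta S^*T_ZS+(\eps\tau)^{-1}S^*ES,\qquad
G\coloneqq\theta^{-1}\Phi(Y)-D-Z,\\
\Psi\coloneqq\Phi\big(R^*(Z+G)R\big).
\end{gathered}
\end{equation}
Steps 2 and 3 will show that both arguments of $\Phi$ have norm at most $1/2$. We
have
\[
S^*(\mathsf P(Z)+E)S=\eps\tau(J+Y),\qquad
R^*\Phi(Y)R=\theta\big(J+R^*(Z+G)R\big).
\]
Two applications of Lemma \ref{lem:schur} therefore give
\begin{equation}\label{eq:twice}
|\lmin(\mathsf P(Z)+E)|\le\eps\tau\theta\,|\lmin(\Psi)|.
\end{equation}

\emph{Step 2: low frequencies.} Let $E^0\coloneqq\Pi^1_{B'}E$, and define
$Y^0,G^0,\Psi^0$ by \eqref{eq:YGPsi} with $E^0$ in place of $E$. The first summand
of $Y^0$ has degree at most $5B'$ and supremum norm $\ll\theta$. The second has
degree at most $6B'$ and, by \eqref{eq:param}, supremum norm $\ll\theta^2$. From
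\eqref{eq:poly} and \eqref{eq:Phi} we obtain
\begin{align*}
\|Y^0\|_{B',\eps}&\ll\eps^{-5}\theta+\eps^{-6}\theta^2\ll\eps^9,\\
\|G^0\|_{B',\eps}&\ll\theta^{-1}(\eps^{-6}\theta^2+\eps^{18})\ll\eps^4.
\end{align*}
Also $\|Z\|_{B',\eps}\ll\eps^2$, so $\|R^*(Z+G^0)R\|_{B',\eps}\ll\eps^2$. By
\eqref{eq:Phi} again,
\[
F\coloneqq\Psi^0-(R^*ZR)_{00}\qquad\text{satisfies}\qquad\|F\|_{B',\eps}\ll\eps^4.
\]
For $Q\in\mathcal P(n,B')$ we have $\|\eps^5Q\|_{B',\eps}\ll\eps^4$. Hence
\[
\mathsf Z(Q,Z,E)\coloneqq\Theta(\eps^5Q-F)
\]
has supremum norm $\ll\eps^4$ and belongs to $\mathcal Z$.

\emph{Step 3: high frequencies.} By Lemma \ref{lem:fourier}\,(2),
$\|E-E^0\|_{B',1}\ll(KM)^{-p}$. Since $\|S\|_{B',1}\ll1$ and $\|R\|_{B',1}\ll1$,
we deduce from \eqref{eq:param} and \eqref{eq:Phi}, in turn,
\begin{gather*}
\|Y-Y^0\|_{B',1}\ll\theta^2K^{-p},\qquad\|G-G^0\|_{B',1}\ll\theta K^{-p},\\
\|\Psi-\Psi^0\|_{B',1}\ll\theta K^{-p}.
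\end{gather*}
With Step 2, this also proves the smallness used in Step 1. Moreover,
Lemma \ref{lem:fourier}\,(1) and \eqref{eq:param} give
$\|F-\Pi^r_{B'}F\|_{B',1}\ll\eps^r\le\theta K^{-p}$. So the Hermitian function
\[
\mathsf E(Z,E)\coloneqq\eps^{-5}\big(F-\Pi^r_{B'}F+\Psi-\Psi^0\big)
\]
satisfies $\|\mathsf E(Z,E)\|_{B',1}\ll\eps^9K^{-p}=M^{-9\kappa}K^{-p}$. All three
maps are continuous, being composed of bounded affine maps and $\Phi$.

Finally, suppose that $\mathsf Z(Q,Z,E)=Z$. Then Lemma \ref{lem:correct} gives
$(R^*ZR)_{00}=\eps^5Q-\Pi^r_{B'}F$, that is, $\Psi=\eps^5(Q+\mathsf E(Z,E))$. The
claim follows from \eqref{eq:twice} and \eqref{eq:param}.
\end{proof}

We iterate this step along a doubly exponential sequence of degrees. The error at
each level depends on the choices made at the other levels, and one fixed point
argument resolves all these dependencies together.

\begin{prop}[Upper bound on the torus]\label{prop:torus}
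There are $a_*,C>0$ such that for every $N\ge16$ there is
$n\le N^{d/2}(\log N)^C$ with the following property. For every continuous map
$\mathsf E_0:\mathcal P(n,1)\to\mathcal E(n,1,a_*)$ there is $P\in\mathcal P(n,1)$
with
\[
|\lmin(P+\mathsf E_0(P))|\le N^{-p}(\log N)^C\quad\text{on }\TT^d.
\]
\end{prop}

\begin{proof}
We may assume that $N$ is a power of $4$. Let $M_1\ge M_*$ be a large constant,
$a_*\coloneqq M_1^{-p}$, and $B_0\coloneqq1$. As long as $B_{j-1}<N$, let $K_j$ be
the largest power of $4$ with $K_j\le M_j$ and $K_jB_{j-1}\le N$, and put
\[
B_j\coloneqq K_jB_{j-1},\qquad M_{j+1}^{-p}\coloneqq C_1M_j^{-9\kappa}K_j^{-p}.
\]
If $B_j<N$, then $K_j>M_j/4$, and so $M_{j+1}\ge M_j^{1+\kappa/p}$ provided that
$M_1$ is large enough. The procedure therefore ends with $B_\ell=N$ after
$\ell\ll\log\log N$ steps, and $M_j\ge M_*$ for all $j\le\ell$.

Set $n_\ell\coloneqq1$. For $j=\ell,\dots,1$ apply Proposition \ref{prop:step} to
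$M_j,K_j,B_{j-1},n_j$. This gives $n_{j-1}\coloneqq n_j^+$ as well as
$\mathcal Z_j,\mathsf P_j,\mathsf Z_j,\mathsf E_j$. We take
$n\coloneqq n_0\le C_1^\ell N^{d/2}$. For $(Z_j)\in\prod_j\mathcal Z_j$ define
\[
P_{j-1}\coloneqq\mathsf P_j(Z_j),\quad P_\ell\coloneqq0,\quad
E_0\coloneqq\mathsf E_0(P_0),\quad E_j\coloneqq\mathsf E_j(Z_j,E_{j-1}).
\]
Then $P_j\in\mathcal P(n_j,B_j)$ and, inductively,
$E_j\in\mathcal E(n_j,B_j,M_{j+1}^{-p})$. Hence
\[
(Z_j)_j\mapsto\big(\mathsf Z_j(P_j,Z_j,E_{j-1})\big)_j
\]
is a continuous self-map of a finite-dimensional compact convex set. By Brouwer's
theorem it has a fixed point. There we have
\[
M_j^p\,|\lmin(P_{j-1}+E_{j-1})|\le C_1K_j^{-p}\,M_{j+1}^p\,|\lmin(P_j+E_j)|
\]
for all $j$, and $M_{\ell+1}^p|\lmin(P_\ell+E_\ell)|\le1$. Consequently
$|\lmin(P_0+E_0)|\le C_1^\ell N^{-p}$. It remains to note that
$C_1^\ell\le(\log N)^C$.
\end{proof}

We now pass to affine pencils. This is where strong convexity enters.

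\begin{prop}[Local upper bound]\label{prop:local}
Let $\mathcal U\subset\R^d$ contain the ball of radius $r_0$ about $x_0$. Let
$f:\mathcal U\to\R$ have $C^s$ norm at most $L$ on this ball, and assume that
\[
f(x)\ge f(x_0)+\nabla f(x_0)\cdot(x-x_0)+\tfrac\mu2|x-x_0|^2,
\qquad x\in\mathcal U.
\]
There are $N_*$ and $C$, depending only on $d,s,p,\mu,L,r_0$, such that the
following holds for all integers $N\ge N_*$ and all $\rho>0$ with
$\rho^{s-2}\le N^{s-p}(\log N)^{-2}$. There is a spectrahedral function $g$ of size
at most $N^{d/2}(\log N)^C$ such that, with $\eta\coloneqq\rho^2N^{-p}(\log N)^C$,
\[
g\le f+\eta\ \text{ on }\mathcal U,\qquad
g\ge f-\eta\ \text{ on }x_0+[-\rho,\rho]^d.
\]
\end{prop}

\begin{proof}
Note that $\rho$ is as small as we please when $N_*$ is large. Put
$\sigma\coloneqq\min\{s-2,1\}$ and $\beta\coloneqq\rho^{\sigma/2}$. For
$z\in\mathcal U'\coloneqq(\mathcal U-x_0)/\rho$ let
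\begin{align*}
\varphi(z)&\coloneqq\rho^{-2}\big(f(x_0+\rho z)-f(x_0)
-\rho\nabla f(x_0)\cdot z\big),\\
\varphi_0(z)&\coloneqq\tfrac12\,z\cdot\nabla^2f(x_0)z.
\end{align*}
Both functions are at least $\mu|z|^2/2$.

\emph{Step 1: the pencil.} Take $n$ from Proposition \ref{prop:torus}. On the
space of functions $\psi:\{-1,0,1\}^d\to\CC^n$ define $\Delta(z)$ by
\begin{align*}
\langle\psi,\Delta(z)\psi\rangle
&\coloneqq\sum_{j,\alpha}|(1-iz_j)\psi(\alpha+e_j)-(1+iz_j)\psi(\alpha)|^2\\
&=\sum_{j,\alpha}(1+z_j^2)\,|\psi(\alpha+e_j)-e^{iy_j}\psi(\alpha)|^2.
\end{align*}
Here the sums run over the pairs with $\alpha_j\le0$, and
$y_j\coloneqq2\arctan z_j$. We have $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$
is affine in $z$ and $\Delta_2=\sum_jz_j^2\Gamma_j$ with constant matrices
$0\preceq\Gamma_j\preceq4I$. With $\mu_0\coloneqq\mu/16$, the block matrix
\[
\Gamma\coloneqq\tfrac12\nabla^2f(x_0)\otimes I-\mu_0\diag(\Gamma_1,\dots,\Gamma_d)
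\]
satisfies $\Gamma\succeq(\mu/4)I$. So $\Xi(z)\coloneqq\Gamma^{1/2}(z\otimes I)$ is
linear in $z$, and
\[
V\coloneqq\Xi^*\Xi=\varphi_0I-\mu_0\Delta_2,\qquad
\tfrac\mu4|z|^2I\preceq V\preceq\varphi_0I.
\]
For $P\in\mathcal P(n,1)$ let $T_P$ be the Hermitian part of the matrix whose
block $(0,\alpha)$ is $\widehat P(\alpha)$ and whose other block rows vanish. With
a small constant $\theta>0$ to be chosen, consider the affine Hermitian pencil
\[
A(z)\coloneqq\begin{pmatrix}
-\mu_0(\Delta_1(z)+\theta T_P)&\beta^{-1/2}\,\Xi(z)^*\\
\beta^{-1/2}\,\Xi(z)&-\beta^{-1}I\end{pmatrix}.
\]
The lower right block of $\varphi I-A$ is positive definite, and the Schur
complement is
\[
H=\mu_0(\Delta+\theta T_P)+G,\qquad
G\coloneqq(\varphi-\varphi_0)I+\frac{\beta\varphi}{1+\beta\varphi}V.
\]
By Lemma \ref{lem:schur}, $\varphi-\lmax(A)$ lies between $0$ and $\lmin(H)$.

\emph{Step 2: a periodic minorant.} We claim that $G(z)\succeq0$ for all
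$z\in\mathcal U'$ with $|z|\ge1$. Indeed,
\[
G=\varphi I-\mu_0\Delta_2-\frac V{1+\beta\varphi}
\succeq\Big(\frac\mu4|z|^2-\frac{\varphi_0}{1+\beta\varphi}\Big)I,
\]
which proves the claim if $\beta\varphi(z)\ge C_2$ for a suitable constant $C_2$.
Otherwise $|z|\ll\beta^{-1/2}$, so $\rho|z|<r_0$, and Taylor's formula gives
$|\varphi-\varphi_0|\ll\rho^\sigma|z|^{2+\sigma}\le\beta^2|z|^4$. In this case the
second summand in the definition of $G$ is at least $c\beta|z|^4I$ with a constant
$c>0$. The claim follows since $\beta$ is small.

Fix a smooth function $0\le\chi\le1$ with support in $(-2,2)^d$ and $\chi=1$ on
$[-1,1]^d$. Define $\widetilde\Delta$ by the second formula for $\Delta$, with
$1+\chi(z)z_j^2$ in place of $1+z_j^2$. In the variable $y$, the matrix
$\widetilde\Delta$ extends smoothly to $\TT^d$, and $\chi G$ extends by zero. By
the claim,
\begin{equation}\label{eq:minorant}
H\succeq\widetilde H\coloneqq\mu_0(\widetilde\Delta+\theta T_P)+\chi G
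\ \text{ on }\mathcal U',\qquad H=\widetilde H\ \text{ on }[-1,1]^d.
\end{equation}

\emph{Step 3: truncation.} Let $\varphi_1$ be the Taylor polynomial of $\varphi$
at $0$ of degree $\lceil s\rceil-1$. The coefficients of $\varphi_1-\varphi_0$ are
$\ll\rho$, and $\|\varphi-\varphi_1\|_{C^s([-2,2]^d)}\ll\rho^{s-2}$. We have
$\chi G=G_1+G_2$, where
\begin{align*}
G_1&\coloneqq\chi\Big((\varphi_1-\varphi_0)I
+\frac{\beta\varphi_1}{1+\beta\varphi_1}V\Big),\\
G_2&\coloneqq\chi\,(\varphi-\varphi_1)
\Big(I+\frac{\beta V}{(1+\beta\varphi)(1+\beta\varphi_1)}\Big).
\end{align*}
As functions of $y\in\TT^d$, these satisfy $\|G_1\|_{C^{p+1}}\ll\beta$ and
$\|G_2\|_{C^s}\ll\rho^{s-2}$. By Lemma \ref{lem:fourier}\,(4) and the assumption on
$\rho$, the function $G'\coloneqq G_1+\Pi^1_NG_2$ satisfies
\begin{equation}\label{eq:trunc}
\|\chi G-G'\|_\infty\ll N^{-p},\qquad\|G'\|_{1,1}\ll\beta+1/\log N.
\end{equation}

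\emph{Step 4: the choice of $P$.} The kernel of $\widetilde\Delta(y)$ consists of
the functions $(e^{i\alpha\cdot y}a)_\alpha$ with $a\in\CC^n$. So the compression
$\widetilde\Delta_{11}$ of $\widetilde\Delta$ to $\{\psi:\psi(0)=0\}$ is positive
definite. Put
\[
S(y)(a,b)\coloneqq(e^{i\alpha\cdot y}a)_\alpha+\widetilde\Delta_{11}(y)^{-1/2}b.
\]
This map is admissible, $S^*\widetilde\Delta S=J$, and $(S^*T_PS)_{00}=P$. It is
the tensor product of $I_n$ with a fixed smooth matrix function, so
$\|S\|_{1,1}\ll1$. Now
\[
S^*\big(\mu_0(\widetilde\Delta+\theta T_P)+G'\big)S=\mu_0(J+Y),\qquad
Y\coloneqq\theta S^*T_PS+\mu_0^{-1}S^*G'S.
\]
Set $\mathsf E_0(P)\coloneqq\theta^{-1}\Phi(Y)-P$. If $\theta$ is small and
$\|G'\|_{1,1}\le\theta^2$, then \eqref{eq:Phi} shows that $\mathsf E_0$ is
continuous and that $\|\mathsf E_0(P)\|_{1,1}\ll\theta$. We first fix $\theta$ so
that this bound is at most $a_*$. Then we use \eqref{eq:trunc} to choose $N_*$ so
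that $\|G'\|_{1,1}\le\theta^2$.

Let $P$ be given by Proposition \ref{prop:torus}. By Lemma \ref{lem:schur} and
\eqref{eq:trunc}, $|\lmin(\widetilde H)|\le N^{-p}(\log N)^C=\eta/\rho^2$ on
$\TT^d$, after enlarging $C$. By \eqref{eq:minorant} and Step 1,
$\varphi-\lmax(A)$ is at least $-\eta/\rho^2$ on $\mathcal U'$ and at most
$\eta/\rho^2$ on $[-1,1]^d$. Thus
\[
g(x)\coloneqq f(x_0)+\nabla f(x_0)\cdot(x-x_0)
+\rho^2\lmax\big(A((x-x_0)/\rho)\big)
\]
has the required properties. Its real size is $2(d+1)3^dn$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
We may assume that $m$ is large. Let
\[
p\coloneqq s+\frac{(s-2)(1-t)}{2t}.
\]
Then $p\ge s>2$, and $p>d/2$ is equivalent to \eqref{eq:standing}. With a large
constant $C'$ choose
\[
N\coloneqq\lfloor m^{2t/d}(\log m)^{-C'}\rfloor,\qquad
\rho\coloneqq N^{-(1-t)/(2t)}(\log N)^{-2/(s-2)}.
\]
Then Proposition \ref{prop:local} applies. Each of its pencils has size at most
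$m^t$. Any $O(\rho^{-d})$ of them have total size at most
$N^{d/(2t)}(\log N)^{C''}\le m$, because $C''$ does not depend on $C'$. So their
direct sum is of type $(m,\lfloor m^t\rfloor)$. The error is
\[
\eta\le N^{-(1+t)s/(2t)}(\log N)^C\ll m^{-(1+t)s/d}(\log m)^{C'''}.
\]

For $\star=F$, extend $f\in\mathcal F^s$ to $\R^d$ with comparable $C^s$ norm
\cite[Chapter~VI]{Ste70}. Then $\nabla^2f\succeq(\mu/2)I$ on the convex
$r_0$-neighbourhood $\mathcal U$ of $\Q$, for some $r_0>0$ independent of $f$.
Cover $\Q$ by $O(\rho^{-d})$ cubes $x_0+[-\rho,\rho]^d$ with $x_0\in\Q$. The
maximum of the corresponding functions $g$ is given by the direct sum of their
pencils, and it differs from $f$ by at most $\eta$ on $\Q$.

For bodies we use standard facts from \cite[Sections~2.5 and~3.2]{Sch14}. By
Blaschke's rolling theorem, a convex body with principal radii of curvature in
$[R_1,R_2]$ contains the tangent ball of radius $R_1$ at each boundary point and
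lies in the tangent ball of radius $R_2$. Both classes of approximants are
translation invariant, so we may assume that $\Omega\in\mathcal K^s$ contains the
ball of radius $\mu$ about $0$. The boundary of $\Omega$ is locally the graph of
the Legendre transform of $\xi\mapsto h_\Omega(\xi,-1)$, in suitable coordinates,
and the boundary of the polar body $\Omega^\circ$ is $\{h_\Omega=1\}$. By the
inverse function theorem, both boundaries are $C^s$ hypersurfaces with uniform
bounds. Their principal curvatures lie in a fixed compact subinterval of
$(0,\infty)$.

For $\star=S$, take a $\rho$-net of $O(\rho^{-d})$ points in $\partial\Omega$. At
each net point choose orthonormal coordinates $(x,x_{d+1})$ centred there, with
inner normal $e_{d+1}$. Let $\mathcal U$ be the projection of $\Omega$ to the
tangent plane, and let $f(x)\coloneqq\min\{x_{d+1}:(x,x_{d+1})\in\Omega\}$. By the
preceding paragraph, Proposition \ref{prop:local} applies at $x_0=0$ with uniform
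constants. The spectrahedron $\{x_{d+1}\ge g(x)-\eta\}$ contains $\Omega$ and omits
the points $(x,f(x)-3\eta)$ with $|x|\le\rho$.

Let $\Sigma\supset\Omega$ be the intersection of these spectrahedra. Every point
$b\in\partial\Omega$ is within $3\eta$ of the complement of $\Sigma$. On the other
hand, if $(1+\delta)b\in\Sigma$ in the original coordinates, then by convexity
$\Sigma$ contains the ball of radius $\delta\mu/(1+\delta)$ about $b$. Hence
\[
\Omega\subset\Sigma\subset(1+O(\eta))\,\Omega.
\]

For $\star=T$, the same argument applied to $\Omega^\circ$ gives
$\Omega^\circ\subset\Sigma\subset(1+O(\eta))\Omega^\circ$. The origin lies strictly
above each of the graphs of $g-\eta$, so the pencil of $\Sigma$ is positive
definite there. After a block diagonal congruence we have
$\Sigma=\{u:\lmax(\sum_iu_iA_i)\le1\}$. Since $\Sigma$ is bounded, $\Sigma^\circ$
is the spectratope of $(A_i)$, and
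$(1+O(\eta))^{-1}\Omega\subset\Sigma^\circ\subset\Omega$.
\end{proof}

\begin{proof}[Proof of the upper bound in Corollary \ref{cor:eig}]
For a large constant $\Lambda$, the function $f+\Lambda|x|^2$ belongs to a class
$\mathcal F^s$ with a larger value of $L$. Approximate it by $\lmax(A(x))$, with
$A$ of size $m'\le m/(d+1)$, using Theorem \ref{thm:main} for $t=1$. Let
\[
A'(x)\coloneqq\begin{pmatrix}0&\sqrt{\Lambda R}\,x^{\mathsf T}\\
\sqrt{\Lambda R}\,x&R\,I_d\end{pmatrix}.
\]
As $R\to\infty$, the smallest eigenvalue of $A'(x)$ tends to $-\Lambda|x|^2$
uniformly on $\Q$, while the other eigenvalues are at least $R$. So for large $R$
the $m'$th smallest eigenvalue of $A\otimes I+I\otimes A'$ is
$\lmax(A)+\lmin(A')$, which tends uniformly to $\lmax(A)-\Lambda|x|^2$.
\end{proof}

\section{Sign patterns and lower bounds}\label{sec:lower}

Condition \eqref{eq:standing} is not needed in this section. We use Warren's
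theorem \cite{War68} in the form given in \cite{GJ95}: $M$ real polynomials of
degree at most $k$ in $v\le M$ variables realise at most $(8ekM/v)^v$ sign vectors
in $\{-,0,+\}^M$. The next lemma is a variant of the pseudo-dimension bound in
\cite{OC23}.

\begin{lem}\label{lem:count}
Let $1\le k\le m$, $v\coloneqq3(d+2)mk$, $\nu\ge v$, and
$w_1,\dots,w_\nu\in\R^{d+2}$. For a family $(A_i)_{i=0}^{d+1}$ of type $(m,k)$,
list the numbers of negative eigenvalues of $\sum_iw_{l,i}A_i$ for
$l=1,\dots,\nu$. At most $(8e\nu)^v$ different lists occur.
\end{lem}

\begin{proof}
Merge blocks until any two of them have total size greater than $k$. At most
$2m/k+1$ blocks remain. After padding with zeros we may assume that there are
$\lfloor3m/k\rfloor$ blocks of size $k$, so that the family is described by at most
$v$ real variables. By Descartes' rule of signs, which is exact for real-rooted
polynomials, the number of negative eigenvalues of a block is determined by the
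signs of the coefficients of its characteristic polynomial. Altogether these are
at most $3m\nu$ polynomials of degree at most $k$. Warren's theorem with $M=3m\nu$
gives the claim.
\end{proof}

\begin{prop}[Lower bound]\label{prop:lower}
For $m\ge2$, $1\le k\le m$ and $\star\in\{F,S,T\}$,
\[
e^\star_{m,k}\gg(mk\log m)^{-s/d},\qquad e_m\gg(m^2\log m)^{-s/d}.
\]
\end{prop}

\begin{proof}
Let $\nu\coloneqq\lceil Cv\log v\rceil$, with $C$ so large that
$m(8e\nu)^v<2^\nu$. Let $\delta$ be a small constant multiple of $\nu^{-1/d}$, and
choose $2\delta$-separated points $x_1,\dots,x_\nu\in\Q$ and
$u_1,\dots,u_\nu\in\mathbb S^d$. Fix a smooth function $\chi$ on $[0,\infty)$ that
equals $1$ near $0$ and vanishes on $[1,\infty)$. For $\omega\in\{\pm1\}^\nu$ put
\begin{align*}
f_\omega(x)&\coloneqq\mu|x|^2+c\delta^s\sum_l\omega_l\,\chi(|x-x_l|/\delta),\\
h_\omega(u)&\coloneqq2\mu+c\delta^s\sum_l\omega_l\,\chi(|u-u_l|/\delta).
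\end{align*}
The perturbations have $C^s$ norm $\ll c$. So for a small constant $c>0$ we have
$f_\omega\in\mathcal F^s$, and $h_\omega$ is the support function of a body
$\Omega_\omega\in\mathcal K^s$. Suppose that all these objects can be approximated
with error less than $c\delta^s$.

For $\star=F$, the matrix $\mu|x_l|^2I-A_0-\sum_ix_{l,i}A_i$ then has a negative
eigenvalue exactly if $\omega_l=1$. For $\star=T$ the same holds for
$2\mu I-\sum_iu_{l,i}A_i$.

For $\star=S$, note that $h_\omega$ is constant near $u_l$. So the boundary point
of $\Omega_\omega$ with outer normal $u_l$ is $(2\mu+\omega_lc\delta^s)u_l$. If
$\omega_l=-1$, then $2\mu u_l$ has distance $c\delta^s$ from $\Omega_\omega$. If
$\omega_l=1$, then the ball of radius $c\delta^s$ about $2\mu u_l$ lies in
$\Omega_\omega$, by the rolling theorem. Being closed and convex, the approximating
spectrahedron thus contains $2\mu u_l$ exactly if $\omega_l=1$.

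In each case $\omega$ is determined by a list as in Lemma \ref{lem:count}, which
contradicts the choice of $\nu$. Hence
$e^\star_{m,k}\ge c\delta^s\gg(mk\log m)^{-s/d}$.

For $e_m$ take $k=m$. If the $j$th largest eigenvalue approximates $f_\omega$, then
$\mu|x_l|^2I-A_0-\sum_ix_{l,i}A_i$ has at least $j$ negative eigenvalues exactly if
$\omega_l=1$. There are at most $m$ values of $j$, so we reach the same
contradiction.
\end{proof}

\begin{rem}\label{rem:d1}
For $d=1$ the exponent predicted by counting entries is not attained. Take
$\nu=2m+2$ ordered points and alternating signs in the construction above. An
approximation with error less than $c\delta^s$ would force the non-zero polynomial
$\det(\mu x^2I-A_0-xA_1)$, whose degree is at most $2m$, to have $2m+1$ zeros.
Hence $e^F_{m,m}\gg m^{-s}$.
\end{rem}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main} and
Corollary \ref{cor:eig}]
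Both are contained in Proposition \ref{prop:lower}, with
$k=\lfloor m^t\rfloor$ for the theorem.
\end{proof}

\begin{thebibliography}{KKR06}

\bibitem[BFS98]{BFS98} V. Bach, J. Fr\"ohlich and I. M. Sigal. Renormalization
group analysis of spectral problems in quantum field theory. \emph{Adv. Math.} 137
(1998), 205--298.

\bibitem[BI75]{BI75} E. M. Bronshtein and L. D. Ivanov. The approximation of
convex sets by polyhedra. \emph{Siberian Math. J.} 16 (1975), 852--853.

\bibitem[CJ+24]{CJ+24} P. Cook, D. Jammooa, M. Hjorth-Jensen, D. D. Lee and
D. Lee. Parametric matrix models. arXiv:2401.11694.

\bibitem[DL93]{DL93} R. A. DeVore and G. G. Lorentz. \emph{Constructive
Approximation}. Springer, 1993.

\bibitem[Dud74]{Dud74} R. M. Dudley. Metric entropy of some classes of sets with
differentiable boundaries. \emph{J. Approx. Theory} 10 (1974), 227--236.

\bibitem[GJ95]{GJ95} P. W. Goldberg and M. R. Jerrum. Bounding the
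Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers.
\emph{Machine Learning} 18 (1995), 131--148.

\bibitem[Gru93]{Gru93} P. M. Gruber. Asymptotic estimates for best and stepwise
approximation of convex bodies I. \emph{Forum Math.} 5 (1993), 281--297.

\bibitem[KKR06]{KKR06} J. Kempe, A. Kitaev and O. Regev. The complexity of the
local Hamiltonian problem. \emph{SIAM J. Comput.} 35 (2006), 1070--1097.

\bibitem[Mos61]{Mos61} J. Moser. A new technique for the construction of solutions
of nonlinear differential equations. \emph{Proc. Nat. Acad. Sci. USA} 47 (1961),
1824--1831.

\bibitem[OC23]{OC23} E. O'Reilly and V. Chandrasekaran. Spectrahedral regression.
\emph{SIAM J. Optim.} 33 (2023). arXiv:2110.14779.

\bibitem[PS73]{PS73} M. S. Paterson and L. J. Stockmeyer. On the number of
nonscalar multiplications necessary to evaluate polynomials. \emph{SIAM J.
Comput.} 2 (1973), 60--66.

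\bibitem[Sch14]{Sch14} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski
Theory}. Second edition. Cambridge University Press, 2014.

\bibitem[Sht26]{Sht26} A. Shtoff. The spectral neuron. arXiv:2608.08003.

\bibitem[SC21]{SC21} Y. S. Soh and V. Chandrasekaran. Fitting tractable convex
sets to support function evaluations. \emph{Discrete Comput. Geom.} 66 (2021).
arXiv:1903.04194.

\bibitem[Ste70]{Ste70} E. M. Stein. \emph{Singular Integrals and Differentiability
Properties of Functions}. Princeton University Press, 1970.

\bibitem[War68]{War68} H. E. Warren. Lower bounds for approximation by nonlinear
manifolds. \emph{Trans. Amer. Math. Soc.} 133 (1968), 167--178.

\end{thebibliography}

\end{document}
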